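\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\OCT}{\textsc{Odd Cycle Transversal}}
\newcommand{\LCIS}{\textsc{Max-Weight List $2$-Colorable Induced Subgraph}}

\title{Odd Cycle Transversal on $kP_4$-free graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\OCT{} asks for the lightest set of vertices that meets every odd cycle of a graph. Galby, Lima, Munaro, and Nikabadi recently proved that this problem, and more generally \LCIS, can be solved in time $n^{O_k(\log n)}$ on $kP_4$-free graphs. Their proof goes through a case analysis of odd holes and antiholes and the Strong Perfect Graph Theorem. We give a short proof that needs neither.

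It rests on one observation: two overlapping $P_4$-free induced subgraphs of clique number at most $q$ have $q$-colorings that agree on the overlap. The only result we import is the algorithm for maximum-weight independent sets in perfect graphs. We also show that this algorithm can be replaced by an explicit linear program, which removes perfect graphs from the proof altogether.
\end{abstract}

\section{Introduction}

In \OCT{} we are given a graph with weights on its vertices, and we must delete as little weight as possible so that what remains is bipartite. The vertices we keep form two disjoint independent sets. Prescribing which vertices may enter each of the two sets leads to the following more general problem.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\centerline{\LCIS}
\smallskip
\textbf{Input:} A graph $G$, weights $w\colon V(G)\to\mathbb{Q}_{\geq0}$, and a list $\mathcal{L}(v)\subseteq\{1,2\}$ for each vertex $v$.\\
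\textbf{Task:} Among the sets $F\subseteq V(G)$ such that $G[F]$ has a proper coloring in which every vertex takes a color from its list, find one that maximizes $w(F)=\sum_{v\in F}w(v)$.
\end{minipage}}
\end{center}

Weights are given in binary. As in \cite{GLMN26}, our running times omit a factor polynomial in their encoding length.

Both problems are $\mathsf{NP}$-hard \cite{LY80}, and they have been studied at length on \emph{$H$-free} graphs, those with no induced subgraph isomorphic to $H$. Write $P_t$ for the $t$-vertex path, $+$ for disjoint union, and $kH$ for the union of $k$ disjoint copies of $H$. Chiarelli et al.~\cite{CHJMP18} proved that \OCT{} stays hard unless $H$ is a disjoint union of paths, and Dabrowski et al.~\cite{DFJPPR20} proved hardness for $H=P_6$ and $H=P_5+P_2$. On the positive side, Agrawal et al.~\cite{ALLRSS25} solved it in polynomial time for $H=P_5$. Polynomial-time algorithms for the list problem are due to Lokshtanov et al.~\cite{LRSSZ24} for $H=P_5$, to Henderson et al.~\cite{HSSW24} for $H=P_5+kP_1$, and to Galby et al.~\cite{GLMN25} for $H=kP_3$. Together these results give the following picture.

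\begin{ltheorem}\label{thm:known}
On $H$-free graphs, both problems can be solved in polynomial time when $H$ is an induced subgraph of $kP_3$ or of $P_5+kP_1$ for some $k$. Both are $\mathsf{NP}$-hard when $H$ is not a disjoint union of paths, or has $P_6$ or $P_5+P_2$ as an induced subgraph.
\end{ltheorem}

Every graph $H$ left out by Theorem~\ref{thm:known} is an induced subgraph of some $kP_4$. Galby, Lima, Munaro, and Nikabadi~\cite{GLMN26} gave a quasi-polynomial-time algorithm for these cases, which answered a question of Agrawal et al.~\cite{ALLSS24}.

\subsection{Our results}

We give a simpler proof of the main theorem of \cite{GLMN26}.

\begin{theorem}[{\cite[Theorem~1]{GLMN26}}]\label{thm:main}
Let $k$ be a positive integer. On $kP_4$-free graphs with $n$ vertices, \LCIS{} can be solved in time $n^{O(k\log n)}$.
\end{theorem}

The same bound follows for \OCT{} by taking all lists equal to $\{1,2\}$ and complementing the solution.

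We keep the two-step plan of \cite{GLMN26}. The first step confines each color class to a $P_4$-free induced subgraph. Following \cite{GLMN26}, which adapts a notion of Lozin and Mosca~\cite{LM12}, we call a family $\mathcal{S}$ of subsets of $V(G)$ \emph{$H$-amiable} if $G[S]$ is $H$-free for all $S\in\mathcal{S}$ and every independent set of $G$ is a subset of some $S\in\mathcal{S}$.

\begin{theorem}[{\cite[Theorem~4]{GLMN26}; see also \cite[Lemma~4.1]{NR26}}]\label{thm:amiable}
Let $H$ be a graph with $h\geq2$ vertices, none of them isolated, and let $k$ be a positive integer. Given a $kH$-free graph $G$ with $n$ vertices, one can list an $H$-amiable family of $G$ in time $n^{O(kh^2\log n)}$.
\end{theorem}

The second step solves the confined problem. For $A_1,A_2\subseteq V(G)$, an \emph{$(A_1,A_2)$-pair} consists of two disjoint independent sets $I_1\subseteq A_1$ and $I_2\subseteq A_2$. Its weight is $w(I_1)+w(I_2)$.

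\begin{theorem}[implicit in \cite{GLMN26}]\label{thm:pair}
Given a weighted graph $G$ and sets $A_1,A_2\subseteq V(G)$ that induce $P_4$-free graphs, one can find an $(A_1,A_2)$-pair of maximum weight in polynomial time.
\end{theorem}

We prove both steps from scratch, and the main saving is in the second. In \cite{GLMN26} the pairs are encoded as the independent sets of a two-layer auxiliary graph. That graph is shown to have no odd hole and no odd antihole, and the Strong Perfect Graph Theorem~\cite{CRST06} then says that it is perfect. We instead color it directly, by an induction of a few lines. The same coloring lemma shows that a small linear program computes the optimum, so neither of the two theorems on perfect graphs used in \cite{GLMN26} is essential.

The closest earlier result on such auxiliary graphs that we know is Jansen's theorem~\cite{Jan98} that the Cartesian product of a graph with $K_2$ is perfect exactly when the graph is a parity graph. It covers the case $A_1=A_2$, but not the general one, where $G[A_1\cup A_2]$ may itself contain odd holes.

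\paragraph{Organization of the paper.}
Section~\ref{sec:overview} outlines the ideas and their sources, and Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:amiable} and~\ref{sec:main} contain the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:lp}, which is optional, gives the linear program. Section~\ref{sec:conclusion} closes with some remarks.

\subsection{Technical overview}\label{sec:overview}

\paragraph{Amiable families (Theorem~\ref{thm:amiable}).}
We branch on a vertex whose neighborhood meets many copies of $H$. This is the idea of \cite{GLMN26,NR26}, and it goes back to \cite{GL20,PPR21}. We only streamline it. Using open neighborhoods lets us keep a single vertex set as the state of the recursion. Counting leaves by the few steps at which a neighborhood is deleted, as in the method of Kleitman and Winston~\cite{KW82}, avoids solving a recurrence.

\paragraph{Two $P_4$-free sets (Theorem~\ref{thm:pair}).}
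It is classical that greedy coloring of a $P_4$-free graph is optimal for every order of the vertices \cite{CS79,Chv84}. We use this freedom to color $A_1\cap A_2$ first, and then continue separately into $A_1$ and into $A_2$. The two colorings agree on $A_1\cap A_2$. After a cyclic shift of one of them, as in the usual coloring of a Cartesian product \cite{Sab57}, they disagree at every vertex of $A_1\cap A_2$. Two such colorings are exactly a coloring of the auxiliary graph.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and we assume that the input graph has $n\geq2$ vertices. We write $[q]=\{1,\dots,q\}$. The set of neighbors of a vertex $v$ is $N(v)$; it does not contain $v$. A \emph{copy} of $H$ is a vertex set that induces a graph isomorphic to $H$. Two vertex sets are \emph{anticomplete} if they are disjoint and no edge joins them. ``Maximal'' always refers to inclusion.

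A \emph{$q$-coloring} maps the vertices to $[q]$ so that adjacent vertices get different colors. The \emph{clique number} of a graph is the largest size of a clique. A graph is \emph{perfect} if each of its induced subgraphs has a $q$-coloring, where $q$ is the clique number of that subgraph. Sections~\ref{sec:amiable} and~\ref{sec:main} use one outside result.

\begin{theorem}[Gr\"otschel, Lov\'asz, and Schrijver~\cite{GLS81}]\label{thm:gls}
Given a perfect graph with nonnegative rational vertex weights, one can find an independent set of maximum weight in polynomial time.
\end{theorem}

\section{Constructing amiable families}\label{sec:amiable}

\begin{proof}[Proof of Theorem~\ref{thm:amiable}]
For $A\subseteq V(G)$, let $\mu(A)$ be the number of copies of $H$ contained in $A$. We grow a binary tree of vertex sets from the root $V(G)$. A set $A$ with $\mu(A)=0$ is a leaf. Otherwise we choose $v\in A$ minimizing $\mu(A\setminus N(v))$, and give $A$ the left child $A\setminus\{v\}$ and the right child $A\setminus N(v)$. We claim that
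\begin{equation}\label{eq:drop}
\mu(A\setminus N(v))\leq\Bigl(1-\frac1{kh}\Bigr)\mu(A).
\end{equation}
Let $R$ be the union of a maximal collection of pairwise anticomplete copies of $H$ in $A$. Then $|R|<kh$, since $G$ is $kH$-free. By maximality, every copy of $H$ in $A$ has a vertex that lies in $R$ or has a neighbor in $R$. As $G[R]$ has no isolated vertex, it has a neighbor in $R$ in both cases. Hence, for some $u\in R$, the set $N(u)$ meets at least $\mu(A)/(kh)$ of these copies. This proves \eqref{eq:drop}.

In particular both children are proper subsets of $A$, so the tree has depth at most $n$. An independent subset of $A$ lies in the left child if it avoids $v$, and in the right child if it contains $v$. Thus the leaves form an $H$-amiable family.

Along a path from the root, $\mu$ starts at a value of at most $n^h$ and never increases. By \eqref{eq:drop}, each right step multiplies it by at most $e^{-1/(kh)}$. So the path has at most $\ell:=1+\lfloor kh^2\ln n\rfloor$ right steps. A leaf is determined by the positions of the right steps on its path, so there are at most $(n+1)^\ell$ leaves, and fewer than twice as many nodes. Each node takes time $n^{O(h)}$.
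\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:main}

We start with a known property of $P_4$-free graphs \cite{Gri69,CLS81}, and include its standard proof.

\begin{lemma}\label{lem:meet}
In a nonempty $P_4$-free graph, every maximal independent set $S$ meets every maximal clique $K$.
\end{lemma}

\begin{proof}
Suppose that $S\cap K=\emptyset$, and choose $s\in S$ with the most neighbors in $K$. Since $K$ is maximal, some $u\in K$ is not adjacent to $s$. Since $S$ is maximal, $u$ has a neighbor $s'\in S$. By the choice of $s$, some $v\in K$ is adjacent to $s$ but not to $s'$. Then $s\,v\,u\,s'$ is an induced $P_4$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:color}
Let $q\geq2$, and let $G[A_1]$ and $G[A_2]$ be $P_4$-free with clique number at most $q$. Then they have $q$-colorings $\varphi_1$ and $\varphi_2$ such that $\varphi_1(v)\neq\varphi_2(v)$ for all $v\in A_1\cap A_2$.
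\end{lemma}

\begin{proof}
It suffices to find $q$-colorings that \emph{agree} on $B:=A_1\cap A_2$, since we can then permute the colors of the second one cyclically. We show by induction that agreeing colorings exist for every $q\geq0$. For $q=0$ both sets are empty.

Let $q\geq1$. Take a maximal independent set $Z$ of $G[B]$, and for $i\in\{1,2\}$ extend it to a maximal independent set $S_i$ of $G[A_i]$. The maximality of $Z$ gives $S_1\cap B=S_2\cap B=Z$. Any clique of size $q$ in $G[A_i]$ is maximal, so it meets $S_i$ by Lemma~\ref{lem:meet}. By induction, $G[A_1\setminus S_1]$ and $G[A_2\setminus S_2]$ therefore have $(q-1)$-colorings that agree on their common part $B\setminus Z$. Extend the $i$th coloring by giving color $q$ to $S_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Let $Q(A_1,A_2)$ be the two-layer graph of \cite{GLMN26}. It has a vertex $v^i$ of weight $w(v)$ for each $i\in\{1,2\}$ and $v\in A_i$. Its edges are $u^iv^i$ for every edge $uv$ of $G[A_i]$, and $v^1v^2$ for every $v\in A_1\cap A_2$. By construction, $\{v^1:v\in I_1\}\cup\{v^2:v\in I_2\}$ is independent exactly when $(I_1,I_2)$ is an $(A_1,A_2)$-pair, and the weights are equal. By Theorem~\ref{thm:gls}, it remains to show that $Q(A_1,A_2)$ is perfect.

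Every induced subgraph has the form $Q(A_1',A_2')$ with $A_i'\subseteq A_i$. Let $q$ be its clique number. If $q\leq1$, it has no edges and is $q$-colorable. Otherwise Lemma~\ref{lem:color} applies to $A_1'$ and $A_2'$, and $v^i\mapsto\varphi_i(v)$ is a $q$-coloring.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V_i$ be the set of vertices whose list contains $i$. The feasible sets $F$ are exactly the unions $I_1\cup I_2$ of $(V_1,V_2)$-pairs, so we look for such a pair of maximum weight.

Compute a $P_4$-amiable family $\mathcal{S}$ by Theorem~\ref{thm:amiable}. For all $S_1,S_2\in\mathcal{S}$, find a maximum-weight $(S_1\cap V_1,S_2\cap V_2)$-pair by Theorem~\ref{thm:pair}, and return the heaviest pair found. Every pair found is a $(V_1,V_2)$-pair. Conversely, an optimal pair $(I_1,I_2)$ satisfies $I_1\subseteq S_1$ and $I_2\subseteq S_2$ for some $S_1,S_2\in\mathcal{S}$, and for this choice we find a pair at least as heavy. We make $|\mathcal{S}|^2=n^{O(k\log n)}$ calls to a polynomial-time algorithm.
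\end{proof}

\section{Avoiding perfect graphs}\label{sec:lp}

The proof of Theorem~\ref{thm:main} is now complete. Here we prove Theorem~\ref{thm:pair} again without Theorem~\ref{thm:gls}. We use the case $q=2$ of Lemma~\ref{lem:color} and two textbook facts.
\begin{itemize}
\item Linear programs with rational data can be solved in polynomial time \cite{Kha79}.
\item Every nonempty $P_4$-free graph has a \emph{cotree}, which can be found in polynomial time \cite{CLS81}. This is a rooted binary tree whose leaves are the vertices and in which some internal nodes are marked as \emph{joins}, so that two vertices are adjacent exactly when their lowest common ancestor is a join.
\end{itemize}
The first two constraints below express the usual dynamic program on a cotree. The exchange step in the proof is modeled on K\H{o}nig's proof of his edge-coloring theorem \cite{Kon16}.

Let $T_i$ be a cotree of $G[A_i]$, empty if $A_i=\emptyset$, and write $v^i$ for its leaf corresponding to $v$. With a variable $x(t)\in[0,1]$ for each node $t$ of $T_1$ and of $T_2$, maximize $\sum_{i=1}^{2}\sum_{v\in A_i}w(v)\,x(v^i)$ subject to
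\begin{align*}
x(s)&\leq x(t) &&\text{if $s$ is a child of $t$,}\\
x(s)+x(s')&\leq x(t) &&\text{if $t$ is a join with children $s$ and $s'$,}\\
x(v^1)+x(v^2)&\leq 1 &&\text{if $v\in A_1\cap A_2$.}
\end{align*}

\begin{lemma}\label{lem:lp}
The optimum of this program is the maximum weight of an $(A_1,A_2)$-pair.
\end{lemma}

\begin{proof}
A pair $(I_1,I_2)$ gives a feasible solution of the same value: set $x(t)=1$ if the subtree rooted at $t$ has a leaf $v^i$ with $v\in I_i$, and $x(t)=0$ otherwise.

Conversely, let $x$ be a rational optimal solution, and let $m$ be a positive integer such that $mx$ is integral. Working down from the roots, give each node $t$ a set of $mx(t)$ indices from $[m]$, so that a child gets a subset of its parent's set and the children of a join get disjoint sets. The first two constraints make this possible. For $j\in[m]$, let $I_i^j$ consist of the vertices $v\in A_i$ such that $v^i$ gets the index $j$. Then, for $i\in\{1,2\}$,
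\begin{equation}\label{eq:cover}
\text{$I_i^1,\dots,I_i^m$ are independent subsets of $A_i$, and each $v\in A_i$ lies in exactly $mx(v^i)$ of them.}
\end{equation}
Say that $v$ has a \emph{conflict} at $j$ if $v\in I_1^j\cap I_2^j$. Among all systems of sets satisfying \eqref{eq:cover}, choose one with the fewest conflicts. If there are none, we have $m$ pairs whose average weight is the value of $x$, and we are done.

So suppose that $v$ has a conflict, say at index $1$. By the third constraint, $v$ lies in at most $m$ of the $2m$ sets. Hence $v\notin I_1^j\cup I_2^j$ for some $j$, say $j=2$. The symmetric difference $D_i:=I_i^1\mathbin{\triangle}I_i^2$ induces a bipartite $P_4$-free graph, and $v\in D_1\cap D_2$. By Lemma~\ref{lem:color}, $G[D_1]$ and $G[D_2]$ have $2$-colorings $\varphi_1$ and $\varphi_2$ that differ at every vertex of $D_1\cap D_2$. For all $i,j\in\{1,2\}$ simultaneously, replace
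\[
I_i^j\qquad\text{by}\qquad(I_i^1\cap I_i^2)\cup\varphi_i^{-1}(j).
\]
This preserves \eqref{eq:cover}, because no vertex of $I_i^1\cap I_i^2$ has a neighbor in $I_i^1\cup I_i^2$. The vertices of $D_1\cap D_2$, including $v$, now have no conflict at $1$ or $2$. Any other vertex lies, for some $i$, in both or neither of $I_i^1$ and $I_i^2$, so its number of conflicts is unchanged. The total number of conflicts has dropped, a contradiction.
\end{proof}

\begin{proof}[Second proof of Theorem~\ref{thm:pair}]
By Lemma~\ref{lem:lp}, we can compute the optimal weight in polynomial time, and we can do the same for any subsets of $A_1$ and $A_2$. For each $i\in\{1,2\}$ and $v\in A_i$ in turn, delete $v$ from $A_i$ if this does not lower the optimum. Let $(I_1,I_2)$ be an optimal pair for the final sets. It was optimal at every stage, so a vertex of $A_i\setminus I_i$ would have been deleted. Hence the final sets are $I_1$ and $I_2$ themselves.
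\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Neither proof of Theorem~\ref{thm:pair} uses that $v^1$ and $v^2$ have the same weight. So Theorem~\ref{thm:main} also holds when the weight of a vertex depends on the color it receives.

The argument is specific to two colors. Let $G$ be the $4$-cycle $abcd$, and take $A_1=\{a,b,c\}$, $A_2=\{c,d\}$, and $A_3=\{d,a\}$. All three sets induce $P_4$-free graphs, but the analogous graph with three layers is a $7$-cycle, which is not perfect.

The only step that takes superpolynomial time is listing the amiable family. As far as we know, it is still open whether $kP_4$-free graphs have $P_4$-amiable families that can be listed in polynomial time, as asked in \cite{GLMN26}.

\begin{thebibliography}{99}
\small

\bibitem{ALLRSS25} A.~Agrawal, P.~T. Lima, D.~Lokshtanov, P.~Rz\k{a}\.zewski, S.~Saurabh, and R.~Sharma. Odd cycle transversal on $P_5$-free graphs in polynomial time. \emph{ACM Trans. Algorithms}, 21, 2025.

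\bibitem{ALLSS24} A.~Agrawal, P.~T. Lima, D.~Lokshtanov, S.~Saurabh, and R.~Sharma. Odd cycle transversal on $P_5$-free graphs in quasi-polynomial time. In \emph{SODA}, 2024.

\bibitem{CHJMP18} N.~Chiarelli, T.~R. Hartinger, M.~Johnson, M.~Milani\v{c}, and D.~Paulusma. Minimum connected transversals in graphs: New hardness results and tractable cases using the price of connectivity. \emph{Theoret. Comput. Sci.}, 705:75--83, 2018.

\bibitem{CS79} C.~A. Christen and S.~M. Selkow. Some perfect coloring properties of graphs. \emph{J. Combin. Theory Ser. B}, 27:49--59, 1979.

\bibitem{CRST06} M.~Chudnovsky, N.~Robertson, P.~Seymour, and R.~Thomas. The strong perfect graph theorem. \emph{Ann. of Math.}, 164:51--229, 2006.

\bibitem{Chv84} V.~Chv\'atal. Perfectly ordered graphs. \emph{Ann. Discrete Math.}, 21:63--65, 1984.

\bibitem{CLS81} D.~G. Corneil, H.~Lerchs, and L.~Stewart Burlingham. Complement reducible graphs. \emph{Discrete Appl. Math.}, 3:163--174, 1981.

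\bibitem{DFJPPR20} K.~K. Dabrowski, C.~Feghali, M.~Johnson, G.~Paesani, D.~Paulusma, and P.~Rz\k{a}\.zewski. On cycle transversals and their connected variants in the absence of a small linear forest. \emph{Algorithmica}, 82:2841--2866, 2020.

\bibitem{GLMN25} E.~Galby, P.~T. Lima, A.~Munaro, and A.~Nikabadi. Maximum list $r$-colorable induced subgraphs in $kP_3$-free graphs. In \emph{ESA}, 2025.

\bibitem{GLMN26} E.~Galby, P.~T. de Lima, A.~Munaro, and A.~Nikabadi. Odd Cycle Transversal on $H$-free graphs. arXiv:2609.30900, 2026.

\bibitem{GL20} P.~Gartland and D.~Lokshtanov. Independent set on $P_k$-free graphs in quasi-polynomial time. In \emph{FOCS}, 2020.

\bibitem{Gri69} P.~A. Grillet. Maximal chains and antichains. \emph{Fund. Math.}, 65:157--167, 1969.

\bibitem{GLS81} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. The ellipsoid method and its consequences in combinatorial optimization. \emph{Combinatorica}, 1:169--197, 1981.

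\bibitem{HSSW24} C.~Henderson, E.~Smith-Roberge, S.~Spirkl, and R.~Whitman. Maximum $k$-colourable induced subgraphs in $(P_5+rK_1)$-free graphs. Preprint, 2024.

\bibitem{Jan98} K.~Jansen. A new characterization for parity graphs and a coloring problem with costs. Research Report MPI-I-98-1-006, Max-Planck-Institut f\"ur Informatik, 1998.

\bibitem{Kha79} L.~G. Khachiyan. A polynomial algorithm in linear programming. \emph{Dokl. Akad. Nauk SSSR}, 244:1093--1096, 1979.

\bibitem{KW82} D.~J. Kleitman and K.~J. Winston. On the number of graphs without $4$-cycles. \emph{Discrete Math.}, 41:167--172, 1982.

\bibitem{Kon16} D.~K\H{o}nig. \"Uber Graphen und ihre Anwendung auf Determinantentheorie und Mengenlehre. \emph{Math. Ann.}, 77:453--465, 1916.

\bibitem{LY80} J.~M. Lewis and M.~Yannakakis. The node-deletion problem for hereditary properties is NP-complete. \emph{J. Comput. System Sci.}, 20:219--230, 1980.

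\bibitem{LRSSZ24} D.~Lokshtanov, P.~Rz\k{a}\.zewski, S.~Saurabh, R.~Sharma, and M.~Zehavi. Maximum partial list $H$-coloring on $P_5$-free graphs in polynomial time. Preprint, 2024.

\bibitem{LM12} V.~V. Lozin and R.~Mosca. Maximum regular induced subgraphs in $2P_3$-free graphs. \emph{Theoret. Comput. Sci.}, 460:26--33, 2012.

\bibitem{NR26} A.~Nikabadi and P.~Rz\k{a}\.zewski. Induced packing treewidth. arXiv:2607.07595, 2026.

\bibitem{PPR21} M.~Pilipczuk, M.~Pilipczuk, and P.~Rz\k{a}\.zewski. Quasi-polynomial-time algorithm for independent set in $P_t$-free graphs via shrinking the space of induced paths. In \emph{SOSA}, 2021.

\bibitem{Sab57} G.~Sabidussi. Graphs with given group and given graph-theoretical properties. \emph{Canad. J. Math.}, 9:515--525, 1957.

\end{thebibliography}

\end{document}
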